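# Maintaining Social Influence in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Influence maximization asks for $k$ seed nodes that start the largest expected cascade in a network with $n$ nodes and $m$ edges. Seddighin and, independently, Zhang recently showed that a static network admits a $(1-1/e-\epsilon)$-approximation in time $\tilde O_\epsilon(n+m)$, whatever the value of $k$. For networks that change, Peng (NeurIPS'21) showed that mixing insertions with deletions forces an update time of $n^{1-o(1)}$ under SETH, and that insertions alone can be handled in $\tilde O_\epsilon(k)$ amortized time. This left two questions. Is the factor $k$ necessary when the network only grows? When the network only shrinks, can one do better than recomputing the solution after every update?

We answer both questions. In each setting we maintain a $(1-1/e-\epsilon)$-approximate seed set in polylogarithmic amortized time per update, for every $k$, under both the independent cascade and the linear threshold model. Up to factors polynomial in $\log(n+m)$ and $1/\epsilon$, following the whole history of the network therefore costs as much as reading it.

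## Parallel Work and Use of AI

The algorithms, proofs and text of this paper were produced by an AI system. The static result that we build on was obtained in parallel by Seddighin [18] and Zhang [22]. We are not aware of parallel work on the dynamic problems studied here.

## 1 Introduction

A seed set is chosen for the network as it stands, and networks do not stand still. A collaboration network keeps gaining members and ties. A customer base erodes as accounts close and contacts weaken. In both cases good seeds can become poor ones, and the network is usually too large to be analyzed again after each change. The *dynamic influence maximization* problem asks for a near-optimal seed set at every moment, at a small cost per update.

The static problem was formalized by Kempe, Kleinberg and Tardos [13], who obtained a $(1-1/e-\epsilon)$-approximation in polynomial time. For independent cascades, beating $1-1/e$ is NP-hard [9, 13]. Reverse reachable sets, introduced by Borgs et al. [5] and refined in [20], lowered the running time to $\tilde O_\epsilon((n+m)k)$. Seddighin [18] and Zhang [22] recently removed the factor $k$. Their common idea is to *cap* the graph traversals that generate the samples, so that the algorithm never pays in full for a large sample.

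Early work on the dynamic problem, such as that of Ohsaka et al. [16], repairs a collection of samples after each update but does not improve on recomputation in the worst case. Peng [17] gave the first such improvement. For networks that only grow, he maintains a $(1-1/e-\epsilon)$-approximation in amortized time $O(k\epsilon^{-3}\log^4(n/\delta))$, where $\delta$ is the failure probability. He also proved that when insertions and deletions are mixed, even a $2^{-(\log n)^{1-o(1)}}$-approximation needs amortized time $n^{1-o(1)}$ under the Strong Exponential Time Hypothesis (SETH). For networks that only shrink, the best bound we know is the $\tilde O_\epsilon(n+m)$ per update obtained by rerunning a static algorithm. The literature on dynamic submodular maximization [8, 14] does not apply here. It counts queries to a fixed function over a changing ground set, whereas the deletion of an edge changes the function itself.

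This paper settles both partially dynamic cases up to polylogarithmic factors. For growing networks we remove the factor $k$ from Peng's bound, with an algorithm that also withstands an adaptive adversary. For shrinking networks, which are our main contribution, we reduce the amortized update time from $\tilde O_\epsilon(n+m)$ to $\tilde O_\epsilon(1)$ against an oblivious adversary.

## 2 Preliminaries

We first define the dynamic problem and then collect the facts about capped traversals that both algorithms use. Throughout, $\theta=1-1/e$, $0<\epsilon\le 1/40$ and $0<\delta<1/2$. Arithmetic on real numbers and drawing a uniform real take unit time.

### 2.1 Influence Maximization in Dynamic Networks

A network is a directed graph $G=(V,E)$ with a number $p_{u,v}\in[0,1]$ on each edge. We use the live-edge description of the two standard diffusion models [13].

- In the *independent cascade* (IC) model, each edge $(u,v)$ is live independently with probability $p_{u,v}$.
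- In the *linear threshold* (LT) model, $\sum_u p_{u,v}\le 1$ for every $v$. Each node $v$ independently makes at most one incoming edge live, choosing $(u,v)$ with probability $p_{u,v}$.

The spread $\sigma(S)$ is the expected number of nodes reachable from $S$ along live edges. It is monotone and submodular, and $\sigma(\emptyset)=0$. We write $\sigma_t$ for the spread after $t$ updates and $\mathsf{opt}_t=\max_{|S|\le k}\sigma_t(S)$. For a set function $f$ we write $f(v\mid A)=f(A\cup\{v\})-f(A)$.

In a **growing** network, an update inserts an isolated node or an edge. We allow parallel edges, so raising a probability is a special case of an insertion. Here $n$ and $m$ are the current numbers of nodes and edges.

In a **shrinking** network, an update lowers some $p_{u,v}$ (to $0$ for an edge deletion) or deletes a node. Here $V$, $n$ and $m$ refer to the initial network, and $U$ is the number of updates. Deleting a node sets all its incident probabilities to $0$. The node is no longer counted in the spread and contributes nothing as a seed.

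For every fixed $S$, the value $\sigma_t(S)$ is nondecreasing in $t$ in the first setting and nonincreasing in the second. After each update the algorithm must hold an explicit set of at most $k$ nodes. While the network has at most $k$ nodes it outputs all of them. We therefore consider only times with more than $k$ nodes, at which $\mathsf{opt}_t\ge k$.

An *oblivious* adversary fixes the updates in advance. An *adaptive* adversary chooses each update after seeing the previous outputs.

### 2.2 Reverse Reachable Sets and Capped Traversals

Let $W\ge n+m$, and place the nodes in distinct slots among $W$ slots. To draw a *reverse reachable (RR) set* $R$, pick a uniformly random slot. If it holds no current node, then $R=\emptyset$. Otherwise that node is the *root*, and $R$ is the set of nodes that reach it along live edges in a fresh realization. As in [5],

$$\sigma(S)=W\cdot\Pr[R\cap S\neq\emptyset].\tag{1}$$

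The *volume* $\mathrm{vol}(v)$ is one plus the in-degree of $v$. In a shrinking network we always use the initial in-degree. Let $\mathrm{vol}(X)=\sum_{v\in X}\mathrm{vol}(v)$, so that $\mathrm{vol}(V)\le W$. A backward search generates $R$ in time $O(1+\mathrm{vol}(R))$. Define

$$r=\lfloor\epsilon k\rfloor,\qquad h=k-r,\qquad \ell=\begin{cases}W&\text{if } r=0,\\ (W/r)\ln(1/\epsilon)&\text{if } r\ge1.\end{cases}$$

Then $h\ge(1-\epsilon)k$ and $1\le W/k\le \ell\le 2W\ln(1/\epsilon)/(\epsilon k)$.

A set is *heavy* if its volume exceeds $\ell$, and *light* otherwise. A *capped traversal* adds up the volumes of the nodes it discovers and stops as soon as the sum exceeds $\ell$. In time $O(1+\min\{\mathrm{vol}(R),\ell\})$ it either returns $R$ or reports that $R$ is heavy.

A *volume draw* returns each node $v$ with probability $\mathrm{vol}(v)/W$, and returns nothing with the remaining probability. A *reserve* $Z$ is the set of nodes returned by $r$ independent volume draws.

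The next lemma says that capped traversals are cheap and that a reserve pays for the cap. It is not new. Capping the traversals is the idea of [18, 22], the random reserve appears in [22], and the same threshold is used in the coverage sketch of Bateni, Esfandiari and Mirrokni [1].

**Lemma 2.1.** *Let $X$ be a random subset of $V$, and let $Z$ be an independent reserve.*

*(i) $\mathbb E[\min\{\mathrm{vol}(X),\ell\}]\le 2\ell\cdot\max_{|S|\le k}\Pr[X\cap S\ne\emptyset]$.*

*(ii) For every $S$, $\Pr[X\cap(S\cup Z)\neq\emptyset]\ge(1-\epsilon)\Pr[X\text{ is heavy or }X\cap S\ne\emptyset]$.*

**Proof.** For (i), make $k$ volume draws. Since $k/W\ge1/\ell$, they meet a fixed set $X$ with probability at least $1-e^{-\mathrm{vol}(X)/\ell}\ge\min\{\mathrm{vol}(X),\ell\}/(2\ell)$. Average over $X$ and fix the best outcome of the draws.

For (ii), no set is heavy if $r=0$. If $r\ge1$, then $Z$ misses a fixed heavy set with probability at most $e^{-r\ell/W}=\epsilon$. ∎

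We use two standard Chernoff bounds. If $Y$ is a sum of independent $[0,1]$-valued variables and $x,\nu>0$, then

$$\Pr[Y\ge\nu+x]\le e^{-x^2/(2\nu+x)}\ \text{ if }\mathbb E Y\le\nu,\qquad \Pr[Y\le\nu-x]\le e^{-x^2/(2\nu)}\ \text{ if }\mathbb E Y\ge\nu.\tag{2}$$

Finally, we use one data structure as a black box.

**Theorem 2.2** (Bernstein, Probst and Wulff-Nilsen [3]). *Consider a directed graph with a fixed source and $x$ nodes and edges in total, undergoing a fixed sequence of edge deletions. There is a Las Vegas data structure that answers in constant time whether a given node is reachable from the source, and whose expected total update time is $O(x\log^4x)$.*

## 3 Our Results

Suppose that $\mathsf{opt}$ is about $\gamma$. Estimating marginal gains to within $\epsilon\gamma/k$ takes $\tilde O_\epsilon(Wk/\gamma)$ RR sets. By (1) and Lemma 2.1(i), a capped traversal has expected cost $\tilde O_\epsilon(1+\gamma/k)$. The product is $\tilde O_\epsilon(W)$, and $k$ has cancelled. Both of our algorithms use this cancellation polylogarithmically many times.

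In Section 4 we treat growing networks. A heavy RR set stays heavy under insertions, so a traversal that reaches the cap can be frozen for good. We run Peng's threshold rule [17] on the explored parts of the RR sets.

Shrinking networks need a different approach. A deletion can make a heavy set light again. It can also ruin the current solution while leaving the optimum unchanged. For example, let $k=1$ and let the network consist of $n/2$ disjoint edges of probability $1$. Suppose that we rerun the greedy algorithm, breaking ties by index, whenever our seed loses its edge. Deleting the edges in index order forces $\Omega(n)$ reruns. Random tie-breaking repairs this example. In general, however, seeds overlap and contribute at many different scales, and it is not clear which random choice to make.

In Section 5 we let an online learner make the choice. The learner holds a distribution $q$ over the nodes, and its solution is a set of independent draws from $q$. We update it only when the expected value of this solution falls below roughly $\theta\gamma$. In a shrinking network, a set that is good now was also good at all earlier times. It is therefore a fixed comparator against which the learner cannot fail often.

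**Theorem 5.1** [informal]. *After $O(\epsilon^{-2}\log n)$ failures of the learner, the optimum is below $\gamma$.*

This is a mistake bound in the sense of Littlestone [15]. It plays the role that congestion balancing and entropy regularization play in decremental matching [4, 7, 12]. The $O(\sqrt{kT\log n})$ regret bound of Streeter and Golovin [19] for online submodular maximization would give only $O(k\epsilon^{-2}\log n)$ failures, which brings the factor $k$ back.

We avoid this factor with a second cap, placed on the marginal gains. Lemma 5.2 assigns to each node of the comparator a fixed cap, with the caps summing to $O(\gamma)$. The inequality behind the greedy algorithm survives these caps at all times, although the objective keeps changing. We can then use multi-scale experts [6], whose regret against a node is proportional to its cap.

In Section 6 we implement the learner. Fresh capped traversals supply all marginal gains for one update in time $\tilde O_\epsilon(n+m)$. Between updates we only have to follow the spread of one fixed set. This needs $k$ times fewer samples, so we can afford to explore them in full and maintain them with Theorem 2.2. In particular, we never maintain a capped traversal under deletions.

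**Theorem 3.1** (restatement of Corollary 6.4). *In the IC and LT models, a $(1-1/e-\epsilon)$-approximate seed set can be maintained with high probability in total time $\tilde O_\epsilon(n+m)$ in a growing network, and in expected total time $\tilde O_\epsilon(n+m)+O(U)$ in a shrinking network. The adversary may be adaptive in the first case and is oblivious in the second.*

Our bounds are amortized, and we have not optimized their exponents. We do not know whether shrinking networks can be handled equally fast against an adaptive adversary.

## 4 A $\tilde O_\epsilon(n+m)$ Time Solution for Growing Networks

The algorithm keeps an output $C$ and a target $\gamma$. Initially $C$ is any set of $k$ nodes and $\gamma=k$. It works in *epochs*, each of which tries to find a set of spread about $\theta\gamma$. Every epoch uses fresh randomness and reveals nothing until it ends, as in the sketch-switching method of [2].

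At the start of epoch $j$ we set

$$W=2(n+m),\qquad \Lambda_j=4\ln\frac{2jW}{\delta},\qquad N=\Big\lceil\frac{4k\Lambda_jW}{\epsilon^2\gamma}\Big\rceil,\qquad \Gamma=\frac{N\gamma}{W}.$$

Nodes fill the slots in order of arrival. We create $N$ samples, each with its own random slot and its own lazily drawn realization. In the IC model, a realization has one coin per edge. In the LT model, it has one uniform point of $[0,1]$ per node. The edges entering that node occupy consecutive intervals of lengths $p_{u,v}$ in order of arrival, and an edge is live if its interval contains the point. In both models, the RR set $R_i^t$ of sample $i$ has the correct distribution at each time $t$ and only grows with $t$.

Sample $i$ stores an explored set $X_i\subseteq R_i^t$. A *step* does one of two things:

- it examines a new edge entering $X_i$, or
- it adds to $X_i$ the root or the tail of a live examined edge.

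Here an edge *enters* $X_i$ if its head is in $X_i$. The number of steps taken so far is thus at most $\mathrm{vol}(X_i)$. A sample is *frozen* once it has taken more than $\ell$ steps. Let $\mathrm{cov}(S)$ be the number of indices $i$ with $X_i\cap S\neq\emptyset$.

**Algorithm 1: One Epoch in a Growing Network**

1. Create the samples and set $S\gets\emptyset$.
2. While some unfrozen sample can take a step, take it, and then do the following.
   - (a) While $\mathrm{cov}(S)<\theta\Gamma$ and some node $v$ has $\mathrm{cov}(v\mid S)\ge(\Gamma-\mathrm{cov}(S))/k$, add $v$ to $S$.
   - (b) If $\mathrm{cov}(S)\ge\theta\Gamma$, set $C\gets S$ and $\gamma\gets(1+\epsilon)\gamma$, and start the next epoch. We call this a *success*.
3. Output $C$ and read the next update. If now $n+m>W$, start the next epoch. Otherwise go to line 2.

We first record the deterministic properties of an epoch.

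**Lemma 4.1.** *We always have $|S|\le k$. Before every step, and whenever line 3 is reached, $\mathrm{cov}(B)<\Gamma$ for all $B$ with $|B|\le k$. An epoch takes at most $4\ell\Gamma+1$ steps.*

**Proof.** Each addition multiplies $\Gamma-\mathrm{cov}(S)$ by at most $1-1/k$, and steps never increase this quantity. Hence $\mathrm{cov}(S)\ge\theta\Gamma$ after at most $k$ additions.

If line 2(a) ends without success, every marginal gain is below $(\Gamma-\mathrm{cov}(S))/k$. So $\mathrm{cov}(B)\le\mathrm{cov}(S)+\sum_{v\in B}\mathrm{cov}(v\mid S)<\Gamma$.

Sample $i$ has taken at most $\min\{\mathrm{vol}(X_i),\ell+1\}\le2\min\{\mathrm{vol}(X_i),\ell\}$ steps. Just before any step, apply Lemma 2.1(i) to a uniformly random $X_i$. It gives $\sum_i\min\{\mathrm{vol}(X_i),\ell\}\le2\ell\Gamma$. ∎

**Theorem 4.2.** *Let $\Lambda=\ln\frac{n+m}{\epsilon\delta}$. In a growing network, against an adaptive adversary, Algorithm 1 maintains a $(1-1/e-5\epsilon)$-approximate seed set at all times with probability at least $1-\delta$. The total time spent up to any moment is $O((n+m)\epsilon^{-4}\Lambda^4)$.*

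**Proof.** *Running time.* A success requires $N\ge\theta\Gamma$, that is, $\gamma\le W/\theta$. So there are $O(\epsilon^{-1}\Lambda)$ successes, and $\gamma\le 2W$ always. Every other completed epoch doubles the size of the network. Hence there are $O(\epsilon^{-1}\Lambda)$ epochs and $\Lambda_j=O(\Lambda)$. Since $k\le\gamma\le2W$, we also have $N=O(W\epsilon^{-2}\Lambda)$ and $\Gamma=O(k\epsilon^{-2}\Lambda)$.

We keep the marginal gains in a heap and each $X_i$ in a search tree. Each node keeps a list of the samples that contain it. A pair $(i,v)$ with $v\in X_i$ changes the gain of $v$ at most twice. To process an inserted edge we scan a second copy of the list of its head. Each entry either leads to a step or belongs to a frozen sample, in which case we delete it. Each slot lists the samples waiting for its node.

By Lemma 4.1, an epoch therefore costs $O(W+N+\ell\Gamma\log W)=O(W\epsilon^{-3}\Lambda^3)$.

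*Concentration.* Fix the coins of the adversary and of all earlier epochs. The output does not change during epoch $j$. So the networks seen in this epoch form a prefix of a fixed sequence of at most $W$ networks, namely those the adversary would produce if the output never changed. For each time $t$ in this sequence we require the following.

- (E1) Every $B$ with $|B|\le k$ and $\sigma_t(B)<(\theta-\epsilon)\gamma$ meets fewer than $\theta\Gamma$ of the sets $R_i^t$.
- (E2) If $\mathsf{opt}_t\ge(1+5\epsilon)\gamma$, then a fixed optimal set $O$ of size $k$ meets at least $(1+4\epsilon)\Gamma$ of them.

By (1) and (2), each requirement fails for a given set and time with probability at most $e^{-\epsilon^2\Gamma/4}\le e^{-k\Lambda_j}$. There are at most $(2W)^{k+1}$ requirements. So epoch $j$ fails with probability at most $\delta/(2j^2)$, and these bounds sum to less than $\delta$. Assume from now on that no epoch fails.

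*Approximation.* At a success, (E1) and $X_i\subseteq R_i^t$ give $\sigma_t(S)\ge(\theta-\epsilon)\gamma$. The spread of a fixed set never decreases, and initially $\sigma(C)\ge k=\gamma$. Hence $\sigma_t(C)\ge(\theta-\epsilon)\gamma/(1+\epsilon)$ at all times.

Now suppose that $\mathsf{opt}_t\ge(1+5\epsilon)\gamma$ when line 3 is reached. By (E2) and averaging, some $O'\subseteq O$ of size $h$ meets at least $(1-\epsilon)(1+4\epsilon)\Gamma$ of the sets $R^t_i$. For each such $i$, either $X_i=R_i^t$, or the sample is frozen and $X_i$ is heavy. Lemma 2.1(ii), applied to a uniformly random $X_i$, yields a set $Z$ of at most $r$ nodes with

$$\mathrm{cov}(O'\cup Z)\ge(1-\epsilon)^2(1+4\epsilon)\Gamma\ge\Gamma.$$

This contradicts Lemma 4.1. So $\mathsf{opt}_t<(1+5\epsilon)\gamma$, and the approximation ratio is at least $\frac{\theta-\epsilon}{(1+\epsilon)(1+5\epsilon)}\ge\theta-5\epsilon$. ∎

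## 5 Overcoming Deletions with a Mistake Bound

This section concerns arbitrary monotone submodular functions on a set $V$ of $n\ge 2$ nodes. Fix a target $\gamma>0$. The *scales* are the numbers $2^i\gamma/k$ for $0\le i\le\lceil\log_2k\rceil$. An *expert* is a pair $(v,s)$ of a node and a scale, and $I$ is the set of experts.

The learner keeps a positive weight $w_{v,s}$ for each expert. The weights define the distributions

$$q_{v,s}=\frac{w_{v,s}/s}{\sum_{(v',s')\in I}w_{v',s'}/s'},\qquad q_v=\sum_sq_{v,s}.$$

Draw nodes independently from $q$, and let $A_j$ be the set of the first $j$ draws. We say that $q$ **fails** on a function $f$ if

$$\mathbb E f(A_h)\le(\theta-11\epsilon)\gamma.$$

The learner is trained on marginal gains with respect to a random prefix of the draws. Let $\beta=1-1/k$, with the convention $0^0=1$. Let $J\in\{0,\dots,h-1\}$ be independent of the draws, with

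$$\Pr[J=j]=\frac{\beta^{h-1-j}}{D},\qquad D=k(1-\beta^h).$$

This weighting is a discrete form of the non-oblivious technique of Filmus and Ward [10] and of its online version [21]. Define $g_v=\mathbb E f(v\mid A_J)$. Nonnegative numbers $\hat g_v$ are **valid estimates** for $f$ if, for every $v$,

$$\Big(1-\frac\epsilon2\Big)g_v-\frac{\epsilon\gamma}{2k}\le\hat g_v\le g_v.$$

**Algorithm 2: The Learner**

Initially all weights are $1$. To update, given nonnegative numbers $\hat g_v$:

1. Set $y_{v,s}\gets\min\{\hat g_v,s\}$ for every expert.
2. Set $\bar y\gets\min\{\gamma/k,\ \sum_{(v,s)\in I}q_{v,s}y_{v,s}\}$.
3. Set $w_{v,s}\gets w_{v,s}\,\big(1+\epsilon(y_{v,s}-\bar y)/s\big)$ for every expert.

Line 3 is the Prod rule with one learning rate per expert, from Gaillard, Stoltz and van Erven [11]. We always have $|y_{v,s}-\bar y|\le s$, so the weights stay positive. An update takes $O(|I|)$ time. Let $T=\lceil\epsilon^{-2}\ln|I|\rceil=O(\epsilon^{-2}\log n)$.

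**Theorem 5.1.** *Let $f_1,\dots,f_T$ be nonnegative monotone submodular functions. Suppose that for each $\tau\le T$, the distribution before the $\tau$-th update fails on $f_\tau$, and that this update uses valid estimates for $f_\tau$. Let $f^*$ be monotone and submodular, with $f^*(\emptyset)=0$ and $f^*\le f_\tau$ pointwise for all $\tau$. Then $f^*(O)<\gamma$ for every $O$ with $|O|\le k$.*

The proof uses three lemmas, whose proofs we postpone to the end of the section. The first provides the caps. What matters is that they depend on neither $f$ nor $A$.

**Lemma 5.2.** *Let $f^*$ be monotone and submodular with $f^*(\emptyset)=0$. Let $|O|\le k$ and $f^*(O)\ge\gamma$. There are scales $s_v$, $v\in O$, with $\sum_{v\in O}s_v\le3\gamma$, such that for every monotone submodular $f\ge f^*$ and every $A\subseteq V$,*

$$\sum_{v\in O}\min\{f(v\mid A),s_v\}\ge\gamma-f(A).$$

The second says that a failing distribution earns little compared with what remains to be gained.

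**Lemma 5.3.** *If $q$ fails on a nonnegative monotone function $f$, then*

$$\sum_vq_vg_v\le\frac\gamma k\qquad\text{and}\qquad\gamma-\mathbb Ef(A_J)\ge k\sum_vq_vg_v+10\epsilon\gamma.$$

The third is the regret bound. Superscripts denote the number of the update.

**Lemma 5.4.** *Suppose that $\bar y=\sum q_{v,s}y_{v,s}$ in each of the first $T$ updates. Then every expert satisfies $\sum_{\tau=1}^T(y^\tau_{v,s}-\bar y^\tau)\le2\epsilon Ts$.*

**Proof of Theorem 5.1.** Suppose that $|O|\le k$ and $f^*(O)\ge\gamma$, and take the scales $s_v$ from Lemma 5.2. Consider one update, with $f=f_\tau$. By validity and Lemma 5.3,

$$\sum_{(v,s)\in I} q_{v,s}y_{v,s}\le\sum_vq_vg_v\le\gamma/k.$$

So the hypothesis of Lemma 5.4 holds, and $\bar y\le\sum_vq_vg_v$.

Validity and $s\ge\gamma/k$ also give $y_{v,s}\ge\min\{g_v,s\}-\epsilon s$. We now use, in order, this inequality, the concavity of $x\mapsto\min\{x,s\}$, Lemma 5.2 and Lemma 5.3:

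$$\begin{aligned}\sum_{v\in O}y_{v,s_v}&\ge\sum_{v\in O}\min\{g_v,s_v\}-3\epsilon\gamma\\&\ge\mathbb E\sum_{v\in O}\min\{f(v\mid A_J),s_v\}-3\epsilon\gamma\\&\ge\gamma-\mathbb Ef(A_J)-3\epsilon\gamma\\&\ge k\bar y+7\epsilon\gamma.\end{aligned}$$

Since $|O|\le k$ and $\bar y\ge0$, summing over the updates gives

$$\sum_{v\in O}\sum_{\tau=1}^T(y^\tau_{v,s_v}-\bar y^\tau)\ge7\epsilon\gamma T.$$

By Lemma 5.4, the left side is at most $2\epsilon T\sum_{v\in O}s_v\le6\epsilon\gamma T$. This is a contradiction. ∎

### 5.1 Proof of Lemma 5.2

Order $O$ as $v_1,v_2,\dots$ and put

$$c_{v_i}=\frac{\gamma}{f^*(O)}\,f^*(v_i\mid\{v_1,\dots,v_{i-1}\}).$$

Write $c(B)=\sum_{v\in B}c_v$. Then $c(O)=\gamma$, and submodularity gives $c(B)\le f^*(B)$ for every $B\subseteq O$.

Let $s_v$ be the smallest scale that is at least $c_v$. It exists because $c_v\le\gamma$. We have $s_v\le\gamma/k+2c_v$, so the $s_v$ sum to at most $3\gamma$.

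Given $f$ and $A$, let $B=\{v\in O:f(v\mid A)<c_v\}$. Then

$$\sum_{v\in B}f(v\mid A)\ge f(A\cup B)-f(A)\ge f^*(B)-f(A)\ge c(B)-f(A).$$

The term $\min\{f(v\mid A),s_v\}$ equals $f(v\mid A)$ for $v\in B$, and is at least $c_v$ for $v\in O\setminus B$. The whole sum is therefore at least $c(B)-f(A)+c(O\setminus B)=\gamma-f(A)$. ∎

### 5.2 Proof of Lemma 5.3

Let $a_j=\mathbb Ef(A_j)$. Draw number $j+1$ is independent of $A_j$, so $a_{j+1}-a_j=\sum_vq_v\,\mathbb Ef(v\mid A_j)$. Hence

$$\sum_vq_vg_v=\frac1D\sum_{j=0}^{h-1}\beta^{h-1-j}(a_{j+1}-a_j).\tag{3}$$

We have $\beta^h\le e^{-(1-\epsilon)}\le1/e+\epsilon$, and thus $k(\theta-\epsilon)\le D\le k$. The increments in (3) are nonnegative and $a_0\ge0$. So (3) is at most $a_h/D\le\gamma/k$, which is the first claim.

For the second claim, put $b_j=\gamma-a_j$. By (3),

$$\gamma-\mathbb Ef(A_J)-k\sum_vq_vg_v=\frac kD\sum_{j=0}^{h-1}\beta^{h-1-j}(b_{j+1}-\beta b_j)=\frac kD\,(b_h-\beta^hb_0).$$

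Failure means that $b_h\ge(1/e+11\epsilon)\gamma$, while $\beta^hb_0\le(1/e+\epsilon)\gamma$. Since $k/D\ge1$, the right side is at least $10\epsilon\gamma$. ∎

### 5.3 Proof of Lemma 5.4

An update changes the total weight by $\epsilon\sum(w_{v,s}/s)(y_{v,s}-\bar y)$. This is a multiple of $\sum q_{v,s}(y_{v,s}-\bar y)=0$. So the total weight stays $|I|$, and no weight exceeds $|I|$.

Fix an expert and let $z_\tau=(y^\tau_{v,s}-\bar y^\tau)/s\in[-1,1]$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$,

$$\ln|I|\ge\sum_{\tau=1}^T\ln(1+\epsilon z_\tau)\ge\epsilon\sum_{\tau=1}^Tz_\tau-\epsilon^2T.$$

As $\ln|I|\le\epsilon^2T$, we get $\sum_\tau z_\tau\le2\epsilon T$. ∎

## 6 Capped Traversals for Shrinking Networks

We now run the learner on a shrinking network against an oblivious adversary. Let $W=n+m$, and let $\Lambda=c_0\ln\frac{W}{\epsilon\delta}$ for a sufficiently large absolute constant $c_0$.

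Capped traversals do not give us the marginal gains of $\sigma_t$. They give those of a function in which every heavy set counts as covered. With $R$ an RR set at time $t$, define

$$\tilde\sigma_t(S)=W\cdot\Pr[R\text{ is heavy or }R\cap S\ne\emptyset].$$

This is a nonnegative constant plus a coverage function, so it is nonnegative, monotone and submodular. By (1) and Lemma 2.1(ii),

$$\sigma_t(S)\le\tilde\sigma_t(S)\qquad\text{and}\qquad\mathbb E_Z\,\sigma_t(S\cup Z)\ge(1-\epsilon)\tilde\sigma_t(S).\tag{4}$$

Theorem 5.1 only asks that each $f_\tau$ lie above $f^*$. So we may train the learner on $\tilde\sigma_t$ and draw conclusions about $\sigma_t$.

We need two routines, whose analysis we give in Sections 6.1 and 6.2. Each uses fresh randomness and is called with $k/2\le\gamma\le n$. Each *aborts* if it exceeds a fixed budget of work, so its time bound holds unconditionally.

**Lemma 6.1.** *There is a routine $\mathsf{Marginals}(q,\gamma)$ that runs in time $O(W\epsilon^{-3}\Lambda^2)$. If it is called at a time $t$ with $\mathsf{opt}_t\le2\gamma$, then with probability at least $1-(2n+1)e^{-\Lambda}$ it returns valid estimates for $\tilde\sigma_t$.*

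**Lemma 6.2.** *There is a routine $\mathsf{Watch}(S,\gamma)$ that starts at the current time $t_0$ and follows the updates until it raises an alarm, possibly at $t_0$ itself. It takes expected time $O(W\epsilon^{-2}\Lambda^5)$, plus $O(1)$ per change of a probability or deletion of a node. If $\mathsf{opt}_{t_0}\le2\gamma$, then with probability at least $1-3e^{-\Lambda}$ it does not abort and the following hold.*

*(i) There is no alarm while $\sigma_t(S)\ge(\theta-13\epsilon)\gamma$.*

*(ii) The alarm is raised no later than the first time $t\ge t_0$ with $\sigma_t(S)<(\theta-15\epsilon)\gamma$.*

Let $M=\lceil2\Lambda/\epsilon\rceil$. The algorithm consists of *stages*, and each stage consists of $T$ *rounds*.

**Algorithm 3: Influence Maximization in a Shrinking Network**

1. Set $\gamma\gets n$.
2. Start a stage by initializing the learner with target $\gamma$. Repeat the following round $T$ times.
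   - (a) Draw $M$ independent *candidates* $S=A_h\cup Z$, where $A_h$ consists of $h$ draws from the learner's distribution $q$ and $Z$ is a reserve.
   - (b) For each candidate $S$ in turn, run $\mathsf{Watch}(S,\gamma)$ until its alarm. Until then, output the undeleted nodes of $S$.
   - (c) Update the learner with $\mathsf{Marginals}(q,\gamma)$, computed on the current network.
3. Set $\gamma\gets(1-\epsilon)\gamma$. If $\gamma<k/2$, abort. Otherwise go to line 2.

The next update of the network is read only while a watch is running and has raised no alarm. Thus several rounds may take place between two updates. If a routine aborts, so does the algorithm.

**Theorem 6.3.** *In a shrinking network, against an oblivious adversary, Algorithm 3 maintains a $(1-1/e-16\epsilon)$-approximate seed set at all times with probability at least $1-\delta$. Its expected total time is $O((n+m)\epsilon^{-6}\Lambda^8+U)$.*

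**Proof.** *Running time.* There are at most $1+\epsilon^{-1}\ln(2n)$ stages. Hence there are $O(\epsilon^{-3}\log^2n)$ rounds and $O(\epsilon^{-4}\Lambda^3)$ watches. The cost of a watch dominates the cost of drawing its candidate. The $M$ watches of a round dominate the cost of line 2(c).

Only one watch runs at a time, and node deletions cause $O(m)$ changes of probabilities overall. Lemma 6.2 now gives the stated bound.

*The invariant.* We show that, except with probability $\delta$,

$$\mathsf{opt}_t\le\frac{\gamma}{1-\epsilon}\tag{5}$$

holds throughout. It holds initially, and updates of the network preserve it. It implies the condition $\mathsf{opt}_t\le2\gamma$ of both lemmas. Since $\mathsf{opt}_t\ge k$, it also rules out the abort in line 3.

*A round ends only when $q$ fails.* Condition on the history up to the start of a round, at time $t_0$, and assume (5). This fixes $q$ and $\gamma$. Let $t^*$ be the last time $t\ge t_0$ at which $q$ does not fail on $\tilde\sigma_t$. If there is no such time, the claim is trivial. The adversary is oblivious, so $t^*$ does not depend on the candidates. By (4), each candidate satisfies

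$$\mathbb E\,\sigma_{t^*}(S)\ge(1-\epsilon)(\theta-11\epsilon)\gamma\ge(\theta-12\epsilon)\gamma.$$

A candidate has at most $h+r=k$ nodes, so $\sigma_{t^*}(S)\le2\gamma$. It follows that $\sigma_{t^*}(S)\ge(\theta-13\epsilon)\gamma$ with probability at least $\epsilon/2$.

Except with probability $e^{-\epsilon M/2}\le e^{-\Lambda}$, some candidate has this property. Its spread is at least as large at all earlier times. By Lemma 6.2(i), its watch raises no alarm at any time up to $t^*$. So line 2(c) is reached only after $t^*$, when $q$ fails on the current $\tilde\sigma_t$.

Call a round *good* if this event and the guarantees of all its routine calls hold. Given (5) at its start, a round is good except with probability $(3M+2n+2)e^{-\Lambda}$.

*A stage ends only when the optimum has dropped.* Suppose that a stage completes $T$ good rounds, at times $t_1\le\dots\le t_T=t$. Put $f_\tau=\tilde\sigma_{t_\tau}$ and $f^*=\sigma_t$. By (4), and because the network shrinks, $f_\tau\ge\sigma_{t_\tau}\ge f^*$. Theorem 5.1 gives $\mathsf{opt}_t<\gamma$. So (5) still holds after line 3.

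By induction, (5) holds as long as all rounds are good. The probability that some round is not good is therefore at most $O(\epsilon^{-3}\log^2n)\cdot(3M+2n+2)e^{-\Lambda}$. This is at most $\delta$ when $c_0$ is large enough.

*Approximation.* Suppose that all rounds are good. At each time $t$, the output comes from a candidate $S$ whose watch has raised no alarm. By Lemma 6.2(ii) and (5),

$$\sigma_t(S)\ge(\theta-15\epsilon)\gamma\ge(\theta-15\epsilon)(1-\epsilon)\,\mathsf{opt}_t\ge(\theta-16\epsilon)\,\mathsf{opt}_t.\qquad∎$$

Rescaling $\epsilon$ in Theorems 4.2 and 6.3, and taking $\delta$ inverse polynomial, gives our main result.

**Corollary 6.4.** *In the IC and LT models, for every $k$, a $(1-1/e-\epsilon)$-approximate seed set can be maintained at all times with high probability*

- *in total time $\tilde O_\epsilon(n+m)$ in a growing network, against an adaptive adversary, and*
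- *in expected total time $\tilde O_\epsilon(n+m)+O(U)$ in a shrinking network, against an oblivious adversary.*

### 6.1 Proof of Lemma 6.1

Write $q(R)=\sum_{v\in R}q_v$. Adding $v$ to $A$ changes the event in the definition of $\tilde\sigma_t$ exactly when $R$ is light, contains $v$, and avoids $A$. Given $R$ and $J$, the set $A_J$ avoids $R$ with probability $(1-q(R))^J$. Hence

$$g_v=W\cdot\mathbb E\big[\mathbf 1\{R\text{ is light and }v\in R\}\,(1-q(R))^J\big].\tag{6}$$

Let $N=\lceil48\Lambda Wk/(\epsilon^2\gamma)\rceil$ and $\Gamma=N\gamma/(Wk)$. Then $48\Lambda/\epsilon^2\le\Gamma\le48\Lambda/\epsilon^2+1$ and $N=O(W\epsilon^{-2}\Lambda)$.

The routine runs $N$ independent capped traversals, with RR sets $R_1,\dots,R_N$, and draws independent copies $J_1,\dots,J_N$ of $J$. For each light $R_i$, it adds $(1-q(R_i))^{J_i}$ to a counter $Y_v$ for every $v\in R_i$. It aborts if $\sum_i\min\{\mathrm{vol}(R_i),\ell\}$ exceeds $8\ell k\Gamma$.

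*Time.* Drawing $J_i$ and computing the power take $O(\Lambda)$ time. The total is $O(W+N\Lambda+\ell k\Gamma)=O(W\epsilon^{-3}\Lambda^2)$, because $\ell k=O(W\epsilon^{-1}\ln(1/\epsilon))$.

The variables $\min\{\mathrm{vol}(R_i),\ell\}/\ell$ lie in $[0,1]$. By Lemma 2.1(i) and (1), their sum has mean at most $2N\,\mathsf{opt}_t/W\le4k\Gamma$. By (2), the routine aborts with probability at most $e^{-\Lambda}$.

*Accuracy.* We analyze the counters as if there were no abort. Let $\eta=\epsilon/4$. By (6), $Y_v$ is a sum of independent $[0,1]$-valued variables with mean $\mu=Ng_v/W$. By (2),

$$\Pr\big[|Y_v-\mu|>\eta(\mu+\Gamma)\big]\le2e^{-\eta^2(\mu+\Gamma)/3}\le2e^{-\Lambda}.$$

Outside these $n$ events, $\bar g_v=WY_v/N$ satisfies $|\bar g_v-g_v|\le\eta(g_v+\gamma/k)$ for all $v$. The routine returns

$$\hat g_v=\max\Big\{0,\ \frac{\bar g_v-\eta\gamma/k}{1+\eta}\Big\}.$$

Then $(1-2\eta)g_v-2\eta\gamma/k\le\hat g_v\le g_v$, so the estimates are valid. ∎

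### 6.2 Proof of Lemma 6.2

Let $N=\lceil4\Lambda W/(\epsilon^2\gamma)\rceil$ and $\Gamma=N\gamma/W$. Then $4\Lambda/\epsilon^2\le\Gamma\le4\Lambda/\epsilon^2+1$ and $N=O(W\epsilon^{-2}\Lambda)$.

The routine draws $N$ independent RR sets $R_1,\dots,R_N$ at time $t_0$, without a cap. It aborts if their total volume exceeds $4W\Gamma$. By (1),

$$\mathbb E\,\mathrm{vol}(R_i)=\sum_v\mathrm{vol}(v)\,\frac{\sigma_{t_0}(\{v\})}{W}\le2\gamma.$$

The variables $\mathrm{vol}(R_i)/W$ lie in $[0,1]$, and their sum has mean at most $2\Gamma$. By (2), the routine aborts with probability at most $e^{-\Lambda}$.

*Following the updates.* In each sample, give every live edge $(u,v)$ an independent uniform *mark* in $(0,p_{u,v}]$, using the probability at time $t_0$. The edge stays live as long as its current probability is at least its mark. In both the IC and the LT model, this gives a correctly distributed realization at every time $t\ge t_0$. Live edges only disappear, so the RR set of sample $i$ remains inside $R_i$. It suffices to mark the live edges among the nodes of $R_i$.

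For each nonempty $R_i$, build a graph $H_i$ from the nodes of $R_i$, the live edges among them, and a new source with an edge to each node of $S\cap R_i$. We delete an edge of $H_i$ when it stops being live, and we delete the edge from the source to $v$ when $v$ is deleted. At every time, the root is reachable from the source in $H_i$ if and only if $S$ meets the current RR set of sample $i$.

We maintain each $H_i$ with Theorem 2.2 and query its root after each deletion. Let $Y_t$ be the number of reachable roots at time $t$. The routine raises the alarm when $Y_t<(\theta-14\epsilon)\Gamma$.

*Time.* The graphs $H_i$ have total size $O(W\Gamma)$. Their deletion sequences do not depend on the coins of the data structures. So the data structures take expected time $O(W\Gamma\log^4W)=O(W\epsilon^{-2}\Lambda^5)$.

For each edge of the network we sort the marks of its copies once. For each node we list the source edges that point to it. A change then costs $O(1)$, plus $O(1)$ for each deletion that it passes on to some $H_i$.

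*Accuracy.* Again we ignore the abort. For fixed $t$, the count $Y_t$ is binomial with mean $\Gamma\sigma_t(S)/\gamma$. Both $Y_t$ and $\sigma_t(S)$ are nonincreasing in $t$, so only two times matter:

- the last time $t'\ge t_0$ with $\sigma_{t'}(S)\ge(\theta-13\epsilon)\gamma$, and
- the first time $t''\ge t_0$ with $\sigma_{t''}(S)<(\theta-15\epsilon)\gamma$.

Neither time depends on the samples, and if one does not exist there is nothing to prove for it. By (2), each of the events $Y_{t'}<(\theta-14\epsilon)\Gamma$ and $Y_{t''}\ge(\theta-14\epsilon)\Gamma$ has probability at most $e^{-\epsilon^2\Gamma/4}\le e^{-\Lambda}$. Outside these events, (i) and (ii) hold. ∎
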